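\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\title{Flexible Lagrangians from Legendrian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the $h$-principle of Eliashberg, Ganatra and Lazarev for flexible Lagrangian cobordisms. To prove existence, we make the intersections of a formal Lagrangian with the level sets of the Morse function Legendrian, one critical level at a time, and then correct the Liouville form by an explicit formula. This requires no handle trading, and neither the existence nor the uniqueness theorem for flexible Weinstein structures. The latter theorem is a special case of the uniqueness statement, and is quoted only there.
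\end{abstract}

\section{Weinstein cobordisms and isotropic embeddings}

This note reproves the existence and uniqueness theorem for flexible Lagrangians \cite[Theorem 4.2]{EGL}, which is Theorem \ref{thm:main} below. The original existence proof simplifies the complement of a formal Lagrangian by Whitehead--Smale handle trading. It then builds a new Weinstein structure there by the existence theorem of Cieliebak and Eliashberg, and returns to the given structure by their uniqueness theorem, which rests on Cerf theory. We know of no other proof. Lazarev's extension to arbitrary Weinstein domains \cite{La} uses the theorem as an input.

We work with the given structure instead. A submanifold which meets the level sets in Legendrians becomes Lagrangian after an explicit change of the Liouville form (Section \ref{sec:slices}). Once the critical points on the submanifold are in order (Section \ref{sec:crit}), each critical level is crossed by the $h$-principle for a single sphere (Section \ref{sec:main}). The simplification concerns existence. For the empty Lagrangian, uniqueness is the Cieliebak--Eliashberg theorem itself, so in that part we reduce to their theorem, as \cite{EGL} does.

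\medskip
Throughout, $(W,\lambda,\phi)$ is a {\em Weinstein cobordism} of dimension $2n\geq6$. Thus $\om=d\lambda$ is symplectic, the Morse function $\phi$ has $\p_-W$ and $\p_+W$ as its lowest and highest levels, both regular, and the field $X$ with $\iota_X\om=\lambda$ is gradient-like for $\phi$. Regular levels are contact manifolds, and the flow of $X$ induces contact maps between them. If $\p_\pm W$ have boundary, the cobordism is trivial over it (equivalently, sutured), and isotopies are supported away from it. As usual we pass freely between $W$ and its completion.

We take the critical values to be distinct. The {\em attaching sphere} of a critical point is the intersection of its stable manifold with a level just below it. This sphere is isotropic. The structure is {\em flexible} if the attaching spheres of the index $n$ points are loose \cite{Mu}. Looseness is the presence of a certain contact chart, so it is preserved by contact embeddings.

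Put $Q_k(x)=-x_1^2-\dots-x_k^2+x_{k+1}^2+\dots+x_n^2$. We use four standard operations.

\begin{description}
\item[(W1) Birth] \cite[Proposition 12.21]{CE}. Let $0\leq k<n$. Any ball free of critical points supports a Weinstein homotopy whose first critical point $e$ appears with the local form $\phi(e)+Q_k(x)+|y|^2+z^3$, where $(x,y,z)\in\R^n\times\R^{n-1}\times\R$. It then splits into points of indices $k$ and $k+1$ joined by one transverse trajectory. If $k+1=n$, the upper attaching sphere crosses the lower belt sphere once and is therefore loose \cite[Proposition 2.8]{CM}. So births preserve flexibility.

\item[(W2) Normal form] \cite[Proposition 12.12]{CE}. Let $p$ be a critical point of index $k$. After a homotopy supported near $p$ and fixing $\phi$, there is a chart at $p$ in which $\phi=\phi(p)+Q_k(x)+|y|^2$ and
$$\lambda=\sum_{j\leq k}(2y_j\,dx_j+x_j\,dy_j)+\tfrac12\sum_{j>k}(y_j\,dx_j-x_j\,dy_j).$$

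\item[(W3) Rearrangement] \cite[Theorem 4.1]{Mi}. Two consecutive critical points not joined by a trajectory can be interchanged by deforming $\phi$ alone.

\item[(W4) Stability] \cite[Proposition 11.8]{CE}. For a path $\lambda_t$ of Liouville cobordism structures, there is a diffeotopy $h_t$ of the completion such that $h_t^*\lambda_t-\lambda_0$ is exact and compactly supported.
\end{description}

A {\em formal isotropic embedding} into a contact manifold is a smooth embedding together with a homotopy of its differential, through monomorphisms, to an isotropic monomorphism. The existence proof uses the following $h$-principles; see \cite[Section 2]{CE14} for these formulations.

\begin{theorem}\label{thm:h}
Let $\Sigma$ be a contact manifold of dimension $2n-1\geq5$ and $A$ a closed manifold.
\begin{enumerate}
\item[(i)] {\rm(Gromov \cite{Gr})} If $\dim A<n-1$, the inclusion of isotropic embeddings $A\to\Sigma$ into formal ones is a weak homotopy equivalence.
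\item[(ii)] {\rm(Murphy \cite{Mu})} If $\dim A=n-1$, each formal Legendrian embedding is formally isotopic to a loose one. Each formal isotopy between loose embeddings is homotopic, with fixed ends, to a Legendrian isotopy.
\end{enumerate}
\end{theorem}

\section{Lagrangians and their slices}\label{sec:slices}

Let $L\subset W$ be an $n$-dimensional subcobordism, transverse to $\p W$, with $\p_\pm L$ closed and interior to $\p_\pm W$. Its {\em slices} are its intersections with the levels of $\phi$. It is a {\em Lagrangian cobordism} if $\lambda|_L$ is exact and vanishes near $\p L$.

\begin{definition}\label{def:flex}
A Lagrangian cobordism $L$ is {\em flexible} if the Weinstein structure can be deformed, with $L$ remaining a Lagrangian cobordism, until
\begin{enumerate}
\item[(a)] $\lambda|_L=0$, that is, $X$ is tangent to $L$;
\item[(b)] the critical points on $L$ have the same index for $\phi$ and $\phi|_L$, and lie below all other critical points;
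\item[(c)] the attaching spheres of the other index $n$ points are loose in the complement of $L$.
\end{enumerate}
\end{definition}

In the language of \cite{EGL}, (a) and (b) describe a special tangent structure. Condition (c) says that the complementary cobordism, taken in the complement of $L$, is flexible.

We call a subcobordism $L$ {\em adapted} if every critical point of $\phi|_L$ is a critical point of $\phi$ of the same index, near which $\lambda|_L=0$. The next lemma is a form of the stretching which turns a Legendrian isotopy into a Lagrangian cylinder, cf.\ \cite{EG,Ch} and \cite[Lemma 12.5]{CE}. The reordering at the end of its proof also occurs in \cite[Section 2]{EGL}.

\begin{lemma}\label{lm:stretch}
Let $L$ be adapted, with Legendrian slices, and tangent to $X$ near $\p W$ and near the critical levels. Suppose that the attaching spheres of the index $n$ points off $L$ are loose in the complement of $L$. Then there is a Weinstein homotopy $(\lambda_t,\phi)$, starting at $\lambda_0=\lambda$, such that $L$ is a flexible Lagrangian cobordism for $\lambda_1$. It preserves the contact structures on the levels, and $\lambda_t|_L=0$ near the critical points.
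\end{lemma}

\begin{proof}
Since the slices are Legendrian, $\lambda|_L=K\,d\phi|_L$ for a function $K$, which vanishes wherever $X$ is tangent to $L$. Extend $K$ to $W$, with support away from $\p W$ and the critical levels, and put
$$\lambda_t=e^{tC\phi}(\lambda-tK\,d\phi).$$
Then $\lambda_1|_L=0$, and $\lambda_t$ is proportional to $\lambda$ on each level. Define $Z$ by $\iota_Z\om=dK$. We have $d\lambda_t=e^{tC\phi}\bigl(\om+t\,d\phi\wedge(C\lambda+dK)\bigr)$. The identity $n\,d\phi\wedge\iota_Y\om\wedge\om^{n-1}=d\phi(Y)\,\om^n$ gives
$$(d\lambda_t)^n=e^{ntC\phi}\,m_t\,\om^n,\qquad m_t=1+t\,d\phi(CX+Z).$$
For large $C$ we have $m_t\geq1$, so $d\lambda_t$ is symplectic. The same identity for $d\lambda_t$ shows that its Liouville field satisfies $d\phi(X_t)=d\phi(X)/m_t$, and off the support of $K$ one has $X_t=X/m_t$. Hence $(\lambda_t,\phi)$ is a Weinstein homotopy which does not change the attaching spheres.

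It remains to order the critical points. By the equality of indices, the stable manifolds of $X_1$ at critical points on $L$ are contained in $L$. So (W3) moves these points below the others without changing the order of the others. Let $q\notin L$ have index $n$. The trajectories through a loose chart of its attaching sphere which avoids $L$ never meet $L$, and do not converge to points of $L$. They therefore cross the new level just below $q$, and carry the chart to it.
\end{proof}

\section{Critical points on a submanifold}\label{sec:crit}

In this section $L$ is a smooth subcobordism. We first remove the local maxima of $\phi|_L$. Statements of this kind belong to embedded Morse theory in codimension at least three \cite{Ro}, and the general position argument below is in the spirit of Zeeman's sunny collapsing \cite{Ze}.

\begin{lemma}\label{lm:max}
Suppose that each component of $L$ meets $\p_+W$. After an isotopy of $L$ and a small perturbation of $\phi$, the function $\phi|_L$ is Morse and has no critical points of index $n$.
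\end{lemma}

\begin{proof}
Let $G\subset L$ be the open set of points where $X$ is not tangent to $L$, and whose forward trajectory reaches $\p_+W$ without meeting $L$ again. By transversality, a generic $L$ avoids the zeros of $X$, is tangent to $X$ at finitely many interior points, and meets the stable manifolds in a countable set. Moreover, the pairs of distinct points of $L$ on a common trajectory form a family of dimension $n+n+1-2n=1$. Thus $G\supset\p_+L$, and $L\setminus G$ is covered by countably many points and curves. Since $n\geq3$, generic arcs in $L$ avoid these. So $G$ is dense, and each of its points is joined to $\p_+L$ within $G$.

Perturb $\phi$ so that $a=\phi|_L$ is Morse with all its critical points in $G$. An isotopy supported in $G$ pushes these points into a thin collar of $\p_+L$. Pulling back that collar, we get a collar $\p_+L\times[0,1]\subset G$ containing them in its interior. Let $\tau$ be its coordinate, with $\tau=1$ on $\p_+L$.

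Fix $M>\max|\p_\tau^2a|$. Choose $\theta(\tau)$, vanishing for $\tau\leq0$, with $0\leq\theta''\leq M$ everywhere and $\theta''=M$ for $\tau\geq\delta$. On $[0,\delta]$ we have $\theta'\leq M\delta$. So for small $\delta$ all critical points of $a+\theta$ lie in $\{\delta<\tau<1\}$, where $\p_\tau^2(a+\theta)>0$. In particular, its Hessian has a positive direction at each of them.

Now slide each $x\in L$ forward along its trajectory, in the completion, to the level $a(x)+s\theta(x)$, for $s\in[0,1]$. Only points of $G$ move, and nothing in $L$ lies ahead of them. So this is an isotopy of proper embeddings into the sublevel sets $\{\phi\leq\max_W\phi+s\theta(1)\}$, which we identify with $W$. It replaces $a$ by $a+\theta$. A small perturbation makes this function Morse.
\end{proof}

Next we give each critical point of $\phi|_L$ its own critical point of $\phi$. This is the handle picture of ambient Legendrian surgery \cite{DR}.

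\begin{lemma}\label{lm:adapt}
Let $W$ be flexible, and let $\phi|_L$ be Morse without critical points of index $n$. After an isotopy of $L$ and a Weinstein homotopy ending at a flexible structure, $L$ is adapted and $\phi|_L$ still has no critical points of index $n$.
\end{lemma}

\begin{proof}
We may assume that the critical values of $\phi|_L$ are distinct and regular for $\phi$. We treat each critical point $q$, of index $k<n$, in its own thin slab around its level $c$. Choose a tiny ball off $L$, centered on the component of that level through $q$, and run the birth (W1) there until $e$ appears. After nudging $L$ near $q$ we may assume $\phi(q)=\phi(e)$, and we again call this value $c$.

In the chart of (W1), put $\gamma(r)=(r^3,0,\dots,0,-r^2)$, a path in the set $\{|y|^2+z^3=0\}$. For any function $r(x)$,
$$\phi=c+Q_k(x)\quad\text{on the graph of }x\mapsto\gamma(r(x)).\eqno(*)$$
Let $P$ be the graph for a small constant $r_0>0$, and let $q'=(0,\gamma(r_0))$. By the Morse lemma, the germs of $(\phi,L)$ at $q$ and of $(\phi,P)$ at $q'$ are both isomorphic to $\bigl(c+Q_k(x)+w_1,\{w=0\}\bigr)$, where $w\in\R^n$. Reflecting $w_2$ if necessary, we identify them preserving orientation. The level of $e$ is homeomorphic to the neighboring levels, so $q$ and $q'$ are joined by a path in it which avoids $e$. Hence a level-preserving isotopy makes $L$ coincide with $P$ near $q'$.

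By general position within the level, the rest of $L$ misses the arc $\{0\}\times\gamma([0,r_0])$. Deform $P$ to the graph for a function $r(x)\in[0,r_0]$ which vanishes near $0$ and equals $r_0$ outside a tiny ball. This is an isotopy of $L$, and by $(*)$ it does not change $\phi|_L$. The critical point is now at $e$. Continue the birth for a very short time, translating $L$ near $e$ so that it contains the new point $p$ of index $k$. The function $\phi|_L$ undergoes a $C^2$-small change. So its only critical point near $e$ is $p$, and the index is $k$.

Finally, apply (W2) at $p$. The Morse lemma for pairs gives a $\phi$-preserving germ $g$ at $p$ with $g(L)=\{y=0\}$. Composing with reflections in $x_1$ and $y_1$, we can place $dg_p$ in the identity component of $O(k,2n-k)$. The family $g(tv)/t$, followed by a path in this group, joins $g$ to the identity through $\phi$-preserving germs. Cutting off its generating field gives a level-preserving isotopy after which $L=\{y=0\}$ near $p$. There $\lambda|_L=0$.
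\end{proof}

\section{Existence and uniqueness}\label{sec:main}

A {\em formal Lagrangian cobordism} is a subcobordism $f:L\to W$ with a homotopy of monomorphisms $\Phi^u:TL\to TW$ from $\Phi^0=df$ to a Lagrangian monomorphism $\Phi^1$, subject to a boundary condition. Call the data $\Phi^u$ {\em sliced} at a regular point of $\phi|_L$ if each $\Phi^u$ is transverse to the level and maps the tangent space of the slice into the tangent space of the level, and if $\lambda\circ\Phi^1=0$. The boundary condition is that the data be sliced along $\p L$. Genuine Lagrangian cobordisms carry the data $\Phi^u\equiv df$.

\begin{theorem}[Eliashberg--Ganatra--Lazarev]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $W$ be flexible, and let $L\subset W$ be a formal Lagrangian cobordism each of whose components meets $\p_+W$. Then $L$ is formally isotopic to a flexible Lagrangian cobordism.
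\item[(ii)] Let $f_i:L_i\to W_i$, $i=0,1$, be flexible Lagrangian cobordisms, and let $h:W_0\to W_1$ and $g:L_0\to L_1$ be diffeomorphisms with $hf_0=f_1g$. Suppose that $\om_0$ is joined to $h^*\om_1$, relative to the negative boundary, by non-degenerate $2$-forms $\eta_t$ which vanish on $f_0(L_0)$. Then $h$ is isotopic to a symplectomorphism $\tilde h$ of the completions with $\tilde hf_0=f_1g$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition at the negative boundary is left implicit in the statement in \cite{EGL}, and appears in the proof there. We need only the following weak form of it. Near $\p_-W_0$ one has $\eta_t=d\lambda_t$, for a path $\lambda_t$ joining the two Liouville forms whose Liouville fields point inward and are tangent to $f_0(L_0)$.
\end{remark}

The next lemma will carry us across one critical level. Using Theorem \ref{thm:h} level by level is an idea from \cite[Chapter 14]{CE}.

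\begin{lemma}\label{lm:cross}
Let $F_s$, $s\in[0,1]$, be a formal Legendrian isotopy of a closed manifold $\Lambda$ in $\Sigma^{2n-1}$, with $F_0$ genuine. Let $S\subset\Sigma$ be an isotropic sphere, possibly empty. Assume that either
\begin{enumerate}
\item[(a)] $S$ is disjoint from $F_1(\Lambda)$, and is loose if $\dim S=n-1$; or
\item[(b)] $\dim S<n-1$, $S\subset F_1(\Lambda)$, and $F_1$ is genuine near $S$.
\end{enumerate}
Then the path $F_s$ can be deformed to a Legendrian isotopy, with $F_0$ fixed and $F_1$ unchanged near $S$. If $\dim S=n-1$, we can make $S$ loose in the complement of the new $F_1(\Lambda)$.
\end{lemma}

\begin{proof}
(a) We move the sphere instead of $\Lambda$. Let $\Lambda_0=F_0(\Lambda)$, and extend the smooth isotopy underlying $F_s$ to a diffeotopy $g_s$. The isotopy $g_s^{-1}|_S$ ends in $\Sigma\setminus\Lambda_0$, and it lifts to a formal isotropic isotopy starting at $S$. By Theorem \ref{thm:h}, applied in $\Sigma\setminus\Lambda_0$, we can continue it there to an isotropic sphere $S'$. If $S'$ is Legendrian, we take it loose in $\Sigma\setminus\Lambda_0$. Composing $g_s$ with a diffeotopy fixed near $\Lambda_0$, we may assume that $g_s^{-1}|_S$ is this whole isotopy from $S$ to $S'$.

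By Theorem \ref{thm:h}, now applied in $\Sigma$, this isotopy is homotopic with fixed ends to $c_s^{-1}|_S$, for a contact diffeotopy $c_s$. The map $g\mapsto g^{-1}|_S$ is a Serre fibration. So $g_s$ is homotopic to $c_s$ through diffeotopies whose final maps all take $S'$ to $S$, and hence take $\Lambda_0$ into $\Sigma\setminus S$. This deforms the smooth isotopy underlying $F_s$ to $c_sF_0$. Since the end $s=1$ is free, the deformation lifts to formal embeddings. Finally, $c_1$ takes a loose chart of $S'$ avoiding $\Lambda_0$ to a loose chart of $S$ avoiding $c_1(\Lambda_0)$.

(b) Let $A\subset\Lambda$ be a small tubular neighborhood of $F_1^{-1}(S)$. The spaces of genuine and of formal Legendrian embeddings of $A$ fiber over the spaces of genuine and of formal isotropic embeddings of its core. By the isotropic neighborhood theorem, both fibers are equivalent to the space of Lagrangian monomorphisms from the normal bundle of the core in $A$ to its symplectic normal bundle. Thus Theorem \ref{thm:h}(i) also holds for Legendrian embeddings of $A$. So $F_s|_A$ is homotopic with fixed ends to $c_sF_0|_A$, for a contact diffeotopy $c_s$. Restriction to $A$ is a Serre fibration on formal Legendrian embeddings. Hence $F_s$ is homotopic to $c_sF_0$, with $F_0$ and $F_1|_A$ fixed.
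\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Formal data can be carried along any isotopy of $L$ and any Weinstein homotopy. We may also deform the Weinstein structure freely. Indeed, if $L$ is flexible at the end of a homotopy $(\lambda_t,\phi_t)$ and $h_t$ is given by (W4), then the structures $h_t^*(\lambda_t,\phi_t)$ show that $h_1^{-1}(L)$ is flexible at its beginning. Formal isotopies pull back by $h_t$ as well. So by Lemmas \ref{lm:max} and \ref{lm:adapt} we assume that $L$ is adapted, and that its critical points have index less than $n$.

{\em Slicing the formal data.} The space of formal data at a point is the homotopy fiber of the inclusion of $U(n)$ into the Stiefel manifold $V_{2n,n}$. It is connected, so we can arrange $\Phi^u\equiv df$ near the critical points. Sliced data restrict to formal Legendrian data on the slice, and the sliced extensions of given Legendrian data form a non-empty convex set. The space of sliced data is thus equivalent to the homotopy fiber of $U(n-1)\to V_{2n-1,n-1}$. Its inclusion into the space of all data is a homotopy equivalence, because the pair $(V_{2n,n},U(n))$ fibers over $S^{2n-1}$ with fiber $(V_{2n-1,n-1},U(n-1))$. We may therefore take the data sliced away from the critical points, and regard $L$ as a family of formal Legendrian slices.

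{\em Making the slices genuine.} We proceed from the bottom, by level-preserving deformations fixed near the critical points. Each deformation is damped out just above the region under consideration, and isotopies of slices are taken stationary near their ends. Theorem \ref{thm:h}(ii) makes $\p_-L$ genuine. Suppose that the slices are genuine up to a regular level $b$, and let $p$ be the next critical point of $\phi$, with value $c$.

Let $D$ be the stable disc of $p$ above the level $\Sigma=\{\phi=c-\eps\}$, and let $S=\p D$. Take $\eps$ small. Then either $D\cap L=\varnothing$, or $D\subset L$ and near $D$ the slices are genuine and $X$ is tangent to $L$. The flow identifies the levels between $b$ and $c-\eps$ with $\Sigma$, so the slices there form a formal Legendrian isotopy in $\Sigma$. Lemma \ref{lm:cross} applies: in the first case because $W$ is flexible, and in the second because $p$ has index less than $n$. It makes the slices genuine up to $\Sigma$ without changing $L$ near $D$. If $p$ has index $n$, it also makes $S$ loose in the complement of $L$.

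In the layer $\{|\phi-c|\leq\eps\}$, choose a gradient-like field $Y$ tangent to $L$ and equal to $X$ near $D$. Follow $Y$ down to $\Sigma$ or to a small neighborhood of $D$, and then follow $(1-t)Y+tX$ back to the original level. This defines a level-preserving diffeotopy of the layer, fixed on $\Sigma$ and near $D$, which makes $L$ tangent to $X$. The part of $L$ in the layer now flows down into $\Sigma$ or a neighborhood of $D$, where the slices are genuine. So its slices are Legendrian, and the flow contracts their formal data to the genuine data. This completes the inductive step. Above the last critical level we use Lemma \ref{lm:cross} with $S=\varnothing$.

{\em Conclusion.} Now Lemma \ref{lm:stretch} applies. The slices stay genuinely Legendrian for all the forms $\lambda_t$. By the convexity noted above, they extend to a path of formal Lagrangian data for $d\lambda_t$, equal to $df$ near the critical points, which starts at the given data and ends at $df$. For $\lambda_1$ the cobordism $L$ is flexible.
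\end{proof}

For part (ii) we quote the uniqueness theorem for flexible Weinstein structures. It is written in \cite{CE} for closed $\p_\pm V$. Like \cite{EGL}, we use it also for sutured cobordisms, where the same proof applies with all isotopies supported away from the suture.

\begin{theorem}[{\cite[Theorems 14.3 and 14.5]{CE}}]\label{thm:CE}
Let two flexible Weinstein structures on a cobordism $V$ of dimension at least $6$ have symplectic forms joined by non-degenerate $2$-forms $\eta_t$. Suppose that near $\p_-V$ we have $\eta_t=d\lambda_t$, for a path $\lambda_t$ between the two Liouville forms with inward pointing Liouville fields. Then $\lambda_t$ extends to a Weinstein homotopy between the two structures.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Use $h$ and $g$ to identify both pairs with one pair $(W,L)$. It suffices to join the two Liouville forms by Liouville structures $\lambda_t$ for which $L$ is a Lagrangian cobordism. Indeed, take $h_t$ from (W4). The exact Lagrangian isotopy $h_t^{-1}|_L$ extends to a Hamiltonian isotopy $k_t$, and $h_tk_t$ is an isotopy, fixed on $L$, from the identity to a symplectomorphism.

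Appending the homotopies of Definition \ref{def:flex} to $\eta_t$, we may assume that both structures satisfy (a)--(c). Make all paths stationary near $t=0,1$. Then $\lambda_t$ is already given near
$$T=(\p_-W\times[0,1])\cup(W\times\{0,1\}).$$
We extend it first to a tube around $L$, and then to the rest of $W$.

Let $\phi_t$ be a path of convex combinations from $\phi_0$ to $\phi_1$. Patching with gradients of $\phi_t|_L$, extend the fields $X_t|_L$ given near $T$ to fields $v_t$ on $L$ which vanish exactly at the critical points of $\phi_t|_L$ and satisfy $d\phi_t(v_t)>0$ elsewhere. At a zero, a Liouville field which is tangent to $L$ and equal to $v$ there has linearization $1-(Dv)^*$ on the normal space $T^*L$. So by (b), for $t=0,1$ the eigenvalues of $Dv_t$ at the zeros have real part less than $1$. We arrange this for all $t$ by multiplying $v_t$ by a function with values in $(0,1]$ which equals $1$ near $T$.

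Now extend $\lambda_t$ to a neighborhood of $L$ so that
$$\lambda_t=\iota_{v_t}\eta_t,\qquad d\lambda_t=\eta_t\qquad\text{on }TW|_L.$$
These conditions on the $1$-jet along $L$ are locally solvable because $\eta_t$ vanishes on $TL$, and solutions can be patched by a partition of unity. Near $L$ the form $d\lambda_t$ is symplectic, and $X_t|_L=v_t$, $\lambda_t|_L=0$. By linear interpolation we may assume $\eta_t=d\lambda_t$ near $L$.

At each zero of $v_t$, the normal eigenvalues of $X_t$ have positive real part, so the linearized flow expands some Euclidean norm on the normal space. This condition on the norm is open and convex. Hence there are functions $r_t$, vanishing to second order along $L$ with positive definite normal Hessian, such that $dr_t(X_t)$ has positive definite normal Hessian at the zeros of $v_t$. Away from the zeros, $d\phi_t(v_t)$ is bounded below by a positive constant. So for large $C$, the function $\rho_t=e^{C\phi_t}r_t$ satisfies $d\rho_t(X_t)>0$ near $L$, except on $L$ itself.

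Let $V_t$ be the complement of the thin tube $\{\rho_t<\eps\}$. The field $X_t$ enters $V_t$ through $\p_-W$ and through the wall of the tube. After rounding the corner between them, these form $\p_-V_t$. For $t=0,1$, the flow identifies $\p_-V_t$ with the complement of a small neighborhood of $L$ in a level separating the two groups of critical points in (b). The cobordism $V_t$ is built on it from the handles off $L$, so by (c) it is flexible for small $\eps$. Identify the $V_t$ with each other by a diffeotopy. Theorem \ref{thm:CE} then extends $\lambda_t$ over $V_t$, which completes the required path.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CM} R.~Casals and E.~Murphy, {\em Legendrian fronts for affine varieties}, Duke Math. J. {\bf 168} (2019), 225--323. Numbering as in arXiv:1610.06977.
\bibitem{Ch} B.~Chantraine, {\em Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. {\bf 10} (2010), 63--85.
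\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, {\em From Stein to Weinstein and Back}, Colloquium Publications 59, Amer. Math. Soc., 2012.
\bibitem{CE14} K.~Cieliebak and Y.~Eliashberg, {\em Flexible Weinstein manifolds}, MSRI Publications 62 (2014); arXiv:1305.1635.
\bibitem{DR} G.~Dimitroglou Rizell, {\em Legendrian ambient surgery and Legendrian contact homology}, arXiv:1205.5544.
\bibitem{EGL} Y.~Eliashberg, S.~Ganatra and O.~Lazarev, {\em Flexible Lagrangians}, arXiv:1510.01287.
\bibitem{EG} Y.~Eliashberg and M.~Gromov, {\em Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. {\bf 186} (1998), 27--118.
\bibitem{Gr} M.~Gromov, {\em Partial Differential Relations}, Springer, 1986.
\bibitem{La} O.~Lazarev, {\em H-principles for regular Lagrangians}, arXiv:1808.05993.
\bibitem{Mi} J.~Milnor, {\em Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.
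\bibitem{Mu} E.~Murphy, {\em Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.
\bibitem{Ro} C.~P.~Rourke, {\em Embedded handle theory, concordance and isotopy}, in Topology of Manifolds, Markham, 1970.
\bibitem{Ze} E.~C.~Zeeman, {\em Unknotting combinatorial balls}, Ann. of Math. {\bf 78} (1963), 501--526.
\end{thebibliography}
\end{document}
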